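\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{{\rm b}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Topological lower bounds: a short proof]
{A short proof of topological lower bounds for arithmetic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that an arithmetic network testing membership in a non-empty semialgebraic set
$\Sigma \subset \Real^n$ has depth at least
$$\frac14 \sqrt{\frac{\log \bb(\Sigma)}{n}},$$
where $\bb(\Sigma)$ is the sum of the singular Betti numbers of $\Sigma$.
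This is a theorem of Gabrielov and Vorobjov, with explicit constants.
The proof uses only textbook semialgebraic topology and Milnor's bound for systems of non-strict inequalities.

The same argument gives the lower bound
$$\frac14 \sqrt{\frac{\log \bb(\rho(\Sigma))}{n+r(n-r)}}$$
for a coordinate projection $\rho:\Real^n \to \Real^{n-r}$, which contains their second theorem.
\end{abstract}
\maketitle

\section{Introduction}

Arithmetic networks, introduced by von zur Gathen \cite{Gathen}, model parallel computation with real numbers.
We work with the same decision version as \cite{GV17}.

\begin{definition}
An {\em arithmetic network} $\mathcal N$ is a finite acyclic directed graph whose vertices, called {\em gates},
carry real or Boolean values. The gates are of the following kinds.
\begin{enumerate}
\item
{\em Input gates} $x_1, \ldots ,x_n$, where $n \ge 1$, and real {\em constant gates} have no arguments.
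\item
{\em Arithmetic gates} apply $+$, $-$ or $\times$ to two real arguments.
{\em Boolean gates} apply $\neg$ to one, or $\lor$ or $\land$ to two, Boolean arguments.
\item
A {\em sign gate} has one real argument $t$, and returns the truth value of a specified one of the
relations $t<0$, $t=0$, $t>0$.
\item
A {\em selection gate} returns one of its two real arguments, as dictated by a third, Boolean, argument.
\item
The unique {\em output gate} repeats its one Boolean argument. It is the only gate with no outgoing edge.
\end{enumerate}
The network {\em tests membership} in the semialgebraic set $\Sigma \subset \Real^n$ of inputs with output {\bf true}.
Its {\em depth} $d(\mathcal N)$ is the maximal length of a directed path from an input gate to the output gate.
\end{definition}

We write $\bb(X)$ for the sum of the singular Betti numbers of $X$ over an arbitrary fixed field.
(Ranks of integer homology groups correspond to the field $\mathbb Q$.)
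Logarithms are to the base 2. When taking $\log \bb(X)$ we assume $X \neq \emptyset$.

Monta\~na and Pardo \cite{MP} proved that $d(\mathcal N)=\Omega(\sqrt{\log \bb_0(\Sigma)/n})$, where $\bb_0$
counts connected components.
For locally closed $\Sigma$, Monta\~na, Morais and Pardo \cite{MMP} replaced $\bb_0$ by the sum of the
Borel-Moore Betti numbers.
Arbitrary sets and singular homology were treated by Gabrielov and Vorobjov.

\begin{proposition}[\cite{GV17}]\label{pr:GV}
There are absolute constants $c_1, c_2>0$ such that, if $\mathcal N$ tests membership in $\Sigma \subset \Real^n$
and $\rho: \Real^n \to \Real^{n-r}$ is a coordinate projection, then
$$d(\mathcal N) \ge c_1 \sqrt{\frac{\log \bb(\Sigma)}{n}} - c_2 \log n
\quad \text{and} \quad
d(\mathcal N) \ge c_1 \frac{\sqrt{\log \bb(\rho(\Sigma))}}{n} - c_2 \log n.$$
\end{proposition}

Their proof, the only earlier one we know, rests on the approximation theorem of \cite{GV09}.
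That theorem says that $\Sigma$ is homotopy equivalent to a union $T$ of $n+1$ compact approximations
with parameters $\eps_0 \ll \delta_0 \ll \cdots \ll \eps_n \ll \delta_n$.
It is proved by comparing $T$ with a combinatorial model in a barycentric subdivision, which is analysed
by the nerve and Vietoris-Begle theorems.
In \cite{GV17} the network is rebuilt, in several stages, into a network for $T$, to which \cite{MMP} is applied.
The second bound needs in addition the spectral sequence of \cite{GVZ}.

In this paper we prove both bounds (Theorems~\ref{th:general} and~\ref{th:proj}) without any of these results,
and without rebuilding the network.
The point is that a retraction is enough.
There are a compact deformation retract $K$ of $\Sigma$ and an open set $U \supset \Sigma$ which retracts onto $K$,
so {\em every} set $T$ with $K \subset T \subset U$ satisfies $\bb(\Sigma) \le \bb(T)$.
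A short induction on dimension covers $K$ by $n+1$ approximations lying in $U$.
Each intersection of approximations is a disjoint union of sets defined by non-strict inequalities, and
Milnor's bound controls both the number of these sets and their Betti numbers.
Our statements have no term $c_2 \log n$, but this is a cosmetic gain, since $n < 3^{d(\mathcal N)}$.

Several ingredients are borrowed.
The approximations, and the idea of taking a union of $n+1$ of them, come from \cite{GV09}.
Counting computations level by level is the method of \cite{MP, MMP}.
Lemma~\ref{le:retract} is classical.
Lemma~\ref{le:cover} follows the pattern of the dimension bound for the genus of a fibration \cite{Schwarz},
and the set $W$ used for projections is a relative of the fibered joins in \cite{Schwarz, GVZ}.

\section{Further properties of arithmetic networks}

Fix a network $\mathcal N$ of depth $d$ testing membership in $\Sigma \subset \Real^n$.

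\subsection{Associating polynomials to a network}

A gate which cannot be reached from an input gate has a fixed value.
Turn such a gate into a (real or Boolean) constant if it feeds a reachable gate, and delete it otherwise.
This changes neither $\Sigma$ nor $d$, and now every directed path has length at most $d$.
The number of gates is therefore at most $1+(1+3+ \cdots +3^{d-1}) \le 3^d$.
In particular, if $V$ is the set of sign gates, then
\begin{equation}\label{eq:size}
n+1 \le 3^d \quad \text{and} \quad |V|+1 \le 3^d.
\end{equation}
The {\em level} of a gate is the maximal length of a path ending at it. Sign gates have levels in $\{1, \ldots ,d\}$.

An {\em assignment} is a map $\lambda: V \to \{-1,0,1\}$.
Given $\lambda$, run the network on indeterminates, letting each $v \in V$ answer as if its argument had the
sign $\lambda(v)$.
Every Boolean-valued gate then gets a truth value, and every real-valued gate gets a polynomial of degree at most $2^d$.
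Call $\lambda$ {\em accepting} if the output is {\bf true}, and let $f_{v,\lambda}$ be the polynomial which is the
argument of $v$. Observe that
\begin{equation}\label{eq:level}
\text{$f_{v,\lambda}$ depends only on the values of $\lambda$ at levels below that of $v$.}
\end{equation}
By induction on the level, for each $x \in \Real^n$ there is exactly one assignment $\lambda=\lambda_x$ with
$\sign f_{v,\lambda}(x)=\lambda(v)$ for all $v \in V$, and it describes the actual computation on $x$.
Thus $x \in \Sigma$ if and only if $\lambda_x$ is accepting.
Define the {\em margin} of $x$ by
$$\mu(x):= \min \Bigl( \bigl\{ (1+|x|^2)^{-1} \bigr\} \cup
\bigl\{ |f_{v,\lambda_x}(x)| :\ v \in V,\ \lambda_x(v) \neq 0 \bigr\} \Bigr).$$
The function $\mu$ is positive and semialgebraic, though in general discontinuous.

\subsection{Rounding of sign gates}

For $0 \le \eps < \delta$ consider the disjoint closed intervals
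$$I_{-1}:=(-\infty, -\delta], \qquad I_0:=[-\eps, \eps], \qquad I_1:=[\delta, \infty),$$
and the compact sets
$$B_{\delta,\eps}(\lambda):= \{ x \in \Real^n :\ |x|^2 \le 1/\delta,\
f_{v,\lambda}(x) \in I_{\lambda(v)} \text{ for all } v \in V \}.$$
For fixed $\delta, \eps$ these sets are pairwise disjoint.
Indeed, if $v$ is a gate of the lowest level at which $\lambda$ and $\lambda'$ differ, then
$f_{v,\lambda}=f_{v,\lambda'}$ by (\ref{eq:level}), while $I_{\lambda(v)} \cap I_{\lambda'(v)}= \emptyset$.

\begin{definition}
Let $\Sigma_{\delta,\eps}$ be the union of the sets $B_{\delta,\eps}(\lambda)$ over all accepting $\lambda$.
An {\em approximation} is any set $\Sigma_{\delta,\eps}$ with $0< \eps < \delta$.
\end{definition}

\begin{lemma}\label{le:approx}
Let $C \subset \Sigma \subset \Omega$, where $\Omega$ is open in $\Real^n$ and $\inf_C \mu >0$.
Then there is an approximation $T \subset \Omega$ with $C \subset \Int T$.
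\end{lemma}

\begin{proof}
Fix $0< \delta < \inf_C \mu$.
For any $\eps \in (0,\delta)$, a point $x \in C$ satisfies strictly all inequalities defining $B_{\delta,\eps}(\lambda_x)$,
so $C \subset \Int \Sigma_{\delta,\eps}$.
As $\eps \searrow 0$, the compact sets $\Sigma_{\delta,\eps}$ decrease to $\Sigma_{\delta,0} \subset \Sigma$.
Hence they lie in $\Omega$ for small $\eps$.
\end{proof}

\section{Topological tools}

\subsection{Standard facts}

Semialgebraic maps are not assumed to be continuous, and $\dim \emptyset =-1$.

\begin{proposition}[\cite{vdD}, Chapters 3, 4, 6 and 8]\label{pr:standard}
Let $L$ be a non-empty compact semialgebraic set.
\begin{itemize}
\item[(i)]
For a semialgebraic $Y \subset L$, there is a finite semialgebraic triangulation of $L$ in which $Y$ is a union of
open simplices.
\item[(ii)]
For a semialgebraic map $\phi: L \to \Real^q$, there is a compact semialgebraic $Z \subset L$ with $\dim Z< \dim L$
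such that $\phi$ is continuous on $L \setminus Z$.
\item[(iii)]
Every semialgebraic map onto $L$ has a semialgebraic section.
\end{itemize}
\end{proposition}

\noindent
(For (ii), partition $L$ into cells on which $\phi$ is continuous, and let $Z$ be the closure of the union
of their frontiers.)

\begin{proposition}[\cite{Milnor}, Theorem~3]\label{pr:Milnor}
If $X \subset \Real^N$ is defined by a system of at most $s$ non-strict polynomial inequalities of degrees at most $D$, then
$$\bb(X) \le \tfrac12 (sD+2)(sD+1)^{N-1} \le (sD+2)^N.$$
\end{proposition}

For closed semialgebraic sets, the Mayer-Vietoris sequence gives
$\bb(X \cup X') \le \bb(X)+\bb(X')+\bb(X \cap X')$. By induction on $k$,
\begin{equation}\label{eq:MV}
\bb(X_0 \cup \cdots \cup X_k) \le \sum_{\emptyset \neq J \subset \{0, \ldots ,k\}} \bb \Bigl( \bigcap_{j \in J} X_j \Bigr).
\end{equation}

\subsection{Retractions and coverings}

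\begin{lemma}\label{le:retract}
For every semialgebraic $Y \subset \Real^k$ there are a compact semialgebraic $K \subset Y$ and an open $U \supset Y$
such that $K$ is a deformation retract of $Y$ and a retract of $U$.
\end{lemma}

\begin{proof}
Identify $\Real^k$ semialgebraically with an open ball, triangulate the closed ball so that $Y$ is a union
of open simplices, and pass to the barycentric subdivision.
Each open simplex of the subdivision has a {\em top} vertex, the one lying in the same open simplex of the
original triangulation.
So it is contained in $Y$ if its top vertex belongs to $Y$, and misses $Y$ otherwise.

Let $K$ be the union of the closed simplices of the subdivision having all their vertices in $Y$.
Let $U$ be the open set of points of $\Real^k$ having a positive barycentric coordinate at some vertex in $Y$.
Then $K \subset Y \subset U$.
Erasing the coordinates at the vertices outside $Y$, and renormalizing, defines a retraction $R: U \to K$.
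For $y \in Y$, the coordinate at the top vertex stays positive along the segment from $y$ to $R(y)$.
Hence these segments lie in $Y$, and deform $Y$ onto $K$.
\end{proof}

\begin{lemma}\label{le:cover}
Let $K \subset \Real^k$ be a compact semialgebraic set, and $\phi: K \to \Real^q$ a semialgebraic map.
Suppose that for each compact $C \subset K$ with continuous restriction $\phi|_C$ we are given an open set
$O(C) \supset C$. Then $K$ is covered by $k+1$ of the sets $O(C)$.
\end{lemma}

\begin{proof}
We show by induction on $m \ge -1$ that $m+1$ of these sets suffice to cover any compact semialgebraic $L \subset K$
with $\dim L \le m$. This is clear for $L= \emptyset$.
Otherwise take $Z \subset L$ from Proposition~\ref{pr:standard}~(ii), and cover it by $m$ of the sets.
The part $C$ of $L$ which remains uncovered is compact and misses $Z$, so $\phi|_C$ is continuous.
Add the set $O(C)$.
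\end{proof}

\section{Lower bounds}

\begin{theorem}\label{th:general}
If an arithmetic network $\mathcal N$ tests membership in $\Sigma \subset \Real^n$, then
$$d(\mathcal N) \ge \frac14 \sqrt{\frac{\log \bb(\Sigma)}{n}}.$$
\end{theorem}

We need one estimate. For Theorem~\ref{th:general} the maps $\pi_j$ in it will be the identity.

\begin{lemma}\label{le:count}
Let $k \le n \le N$, let $T_0, \ldots ,T_k$ be approximations, and let $\pi_0, \ldots ,\pi_k: \Real^N \to \Real^n$ be
linear maps. Then
$$\bb \bigl( \pi_0^{-1}(T_0) \cup \cdots \cup \pi_k^{-1}(T_k) \bigr) \le 2^{16Nd^2}.$$
\end{lemma}

\begin{proof}
Call a subset of $\Real^N$ {\em basic} if it is defined by a system of at most $9^d$ non-strict inequalities of degrees
at most $2^{d+2}$.
By Proposition~\ref{pr:Milnor}, its total Betti number is at most
$$(4 \cdot 18^d+2)^N \le 2^{7Nd}=:M.$$

Write $T_j=\Sigma_{\delta_j,\eps_j}$, and fix a non-empty $J \subset \{0, \ldots ,k\}$.
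The set $\bigcap_{j \in J} \pi_j^{-1}(T_j)$ is the disjoint union of the closed sets
$$P(\Lambda):= \bigcap_{j \in J} \pi_j^{-1} \bigl( B_{\delta_j,\eps_j}(\lambda_j) \bigr),$$
where $\Lambda=(\lambda_j)_{j \in J}$ runs over tuples of accepting assignments.
Each $P(\Lambda)$ is basic, because $|J|(|V|+1) \le 9^d$ by (\ref{eq:size}), and each of the three intervals is defined by
one inequality of degree at most 2.

We count the tuples $\Lambda$ with $P(\Lambda) \neq \emptyset$ level by level.
Fix the values of all $\lambda_j$ at levels below $\ell$.
By (\ref{eq:level}), this fixes the polynomials $h_{j,v}:=f_{v,\lambda_j} \circ \pi_j$ for $j \in J$ and $v \in V$ of level $\ell$.
The inequalities
$$(h_{j,v}^2- \eps_j^2)(h_{j,v}^2- \delta_j^2) \ge 0$$
say that each $h_{j,v}$ lies in one of the three intervals corresponding to $\delta_j, \eps_j$.
They define a basic set, which contains every $P(\Lambda)$ with the fixed values.
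This set has at most $M$ connected components, and on a component no $h_{j,v}$ can change its interval.
So there are at most $M$ choices for the values at level $\ell$ which can lead to a non-empty $P(\Lambda)$.

It follows that at most $M^d$ of the sets $P(\Lambda)$ are non-empty, and therefore
$\bb(\bigcap_{j \in J} \pi_j^{-1}(T_j)) \le M^{d+1}$.
By (\ref{eq:MV}), the total Betti number of the union is at most
$2^{k+1}M^{d+1} \le 2^{2N+14Nd^2} \le 2^{16Nd^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Take $K \subset \Sigma \subset U$ from Lemma~\ref{le:retract}.
If $C \subset K$ is compact and $\mu|_C$ is continuous, then $\inf_C \mu>0$, so Lemma~\ref{le:approx} provides an
approximation contained in $U$ whose interior contains $C$.
By Lemma~\ref{le:cover} with $\phi= \mu|_K$, some $n+1$ of these approximations cover $K$.
Their union $T$ satisfies $K \subset T \subset U$, hence retracts onto $K$.
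By Lemma~\ref{le:count},
\[
\bb(\Sigma)=\bb(K) \le \bb(T) \le 2^{16nd^2}. \qedhere
\]
\end{proof}

\begin{theorem}\label{th:proj}
If an arithmetic network $\mathcal N$ tests membership in $\Sigma \subset \Real^n$, and $\rho: \Real^n \to \Real^{n-r}$
is a coordinate projection, $0 \le r \le n$, then
$$d(\mathcal N) \ge \frac14 \sqrt{\frac{\log \bb(\rho(\Sigma))}{n+r(n-r)}} \ge \frac{\sqrt{\log \bb(\rho(\Sigma))}}{4n}.$$
\end{theorem}

\begin{proof}
Put $k:=n-r$, and write points of $\Real^n$ as $(y,z) \in \Real^k \times \Real^r$, with $\rho(y,z)=y$.
Take $K \subset \rho(\Sigma) \subset U$ from Lemma~\ref{le:retract}.
By Proposition~\ref{pr:standard}~(iii), there is a semialgebraic map $g: K \to \Real^r$ whose graph lies in $\Sigma$.
Let $\phi(y):=\bigl( g(y),\, \mu(y,g(y)) \bigr)$.

Suppose that $C \subset K$ is compact and $\phi|_C$ is continuous.
Then $\mu$ has a positive lower bound on the graph of $g|_C$.
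By Lemma~\ref{le:approx}, this graph lies in the interior of an approximation $T_C \subset \rho^{-1}(U)$.
By Tietze's theorem, $g|_C$ extends to a continuous map $g_C: \Real^k \to \Real^r$. The set
$$O(C):= \{ y \in \Real^k :\ (y,g_C(y)) \in \Int T_C \}$$
is open and contains $C$.
By Lemma~\ref{le:cover}, $K \subset O(C_0) \cup \cdots \cup O(C_k)$ for some $C_0, \ldots ,C_k$. Define
$$W:= \{ (y,z_0, \ldots ,z_k) \in \Real^k \times (\Real^r)^{k+1} :\ (y,z_j) \in T_{C_j} \text{ for some } j \}.$$

The continuous map $y \mapsto (y,g_{C_0}(y), \ldots ,g_{C_k}(y))$ sends $K$ into $W$, and the projection to the factor
$\Real^k$ sends $W$ into $U$.
Followed by the retraction $U \to K$, these maps compose to the identity of $K$. Hence $\bb(K) \le \bb(W)$.
Lemma~\ref{le:count}, with $N=k+(k+1)r=n+r(n-r)$ and $\pi_j(y,z_0, \ldots ,z_k)=(y,z_j)$, gives
$$\bb(\rho(\Sigma))=\bb(K) \le \bb(W) \le 2^{16Nd^2}.$$
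This is the first inequality. The second holds because $N \le n^2$.
\end{proof}

\section{Application}

We illustrate Theorem~\ref{th:general} on the ``Parity of integers'' problem of \cite{GV14}, whose case $n=3$ is
the example in \cite{GV17}. Let $m,n \ge 3$ be integers.
\medskip

{\em Decide whether a point of $\Real^n$ lies in $[1,m]^n$ and has either zero or two non-integer coordinates.}
\medskip

The corresponding set $\Sigma$ is not locally closed.
It consists of $m^n$ lattice points and $F=\binom n2 (m-1)^2m^{n-2} \ge \frac43 m^n$ open unit squares.
Deforming each square onto its diagonals, we obtain a graph with $m^n+F$ vertices and $4F$ edges.
Hence $\bb_1(\Sigma) \ge 3F-m^n \ge m^n$, and every arithmetic network for this problem has depth at least
$\frac14 \sqrt{\log m}$.

\end{document}
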